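\documentclass[12pt]{article}

\usepackage{a4wide}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumerate}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{conjecture}[theorem]{Conjecture}
\newtheorem{problem}[theorem]{Problem}

\newcommand{\ev}{\mathrm{ev}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cN}{\mathcal{N}}

\begin{document}

\title{Graphs with many odd and few even cycle lengths}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study graphs on $n$ vertices which have a triangle, a cycle of length $n$ or $n-1$, and linearly many odd cycle lengths. Faudree, Flandrin, Jacobson, Lehel, and Schelp showed that such graphs have $\Omega(n^{1/6})$ even cycle lengths. We prove that the correct exponent is $1/3$, determining the minimum up to a polylogarithmic factor. When the triangle is replaced by a cycle of odd length $g\geq 5$, we show that the minimum is $\Theta(n^{1/g})$.
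\end{abstract}

\section{Introduction}
It is easy to show that in a graph without even cycles no two cycles share an edge, and hence that such a graph on $n$ vertices has fewer than $\sqrt n$ different cycle lengths. So a large graph which has cycles of all the odd lengths between $3$ and $n$ must have even cycles as well. This paper is about how many different lengths these even cycles must have. We write $\ev(G)$ for the number of even cycle lengths of a graph $G$.

Faudree, Flandrin, Jacobson, Lehel, and Schelp~\cite{FFJLS} showed that this number grows polynomially. Their theorem needs only the shortest odd length, a longest cycle missing at most one vertex, and a positive proportion of the other odd lengths.

\begin{theorem}[Faudree, Flandrin, Jacobson, Lehel, and Schelp, \cite{FFJLS}]\label{Old}
For every $\varepsilon>0$ there is a $\kappa>0$ such that the following holds for large $n$. If an $n$-vertex graph $G$ contains a triangle, a cycle of length $n$ or $n-1$, and cycles of at least $\varepsilon n$ different odd lengths, then $\ev(G)\geq \kappa n^{1/6}$.
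\end{theorem}

As far as we know this bound has not been improved, and the following problem has remained open.

\begin{problem}\label{MainProblem}
What is the best possible exponent in Theorem~\ref{Old}?
\end{problem}

There has been much recent progress on the total number of cycle lengths of a Hamiltonian graph. Buci\'c, Gishboliner, and Sudakov~\cite{BGS} showed that minimum degree $3$ forces $n^{1-o(1)}$ lengths. Chen, Hao, and Shan~\cite{CHS} and Li, Yu, and Zhou~\cite{LYZ} improved this to $\Omega(n)$, proving conjectures of Jacobson and Lehel and of Verstra\"ete. These theorems do not answer Problem~\ref{MainProblem}, since there almost all vertices may have degree $2$. However, their lemmas about paths with chords will be important tools for us.

Our main result is that the answer to Problem~\ref{MainProblem} is $1/3$.

\begin{theorem}\label{Main}
\begin{enumerate}[(i)]
\item For every $\varepsilon>0$ there is a $\kappa>0$ such that, for large $n$, every graph $G$ satisfying the assumptions of Theorem~\ref{Old} has
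$$\ev(G)\geq \frac{\kappa\, n^{1/3}}{(\log n)^{8/3}}.$$
\item For every $n\geq 3$ there is an $n$-vertex graph $G$ with cycles of all odd lengths between $3$ and $n$, and with $\ev(G)\leq 6\lceil n^{1/3}\rceil$.
\end{enumerate}
\end{theorem}

Part (ii) comes from an elementary construction, for which we claim no novelty. The work lies in part (i). We will deduce it from an inequality between the numbers of cycle lengths which does not involve the order of the graph, and in which the triangle may be replaced by any short odd cycle.

\begin{theorem}\label{Inequality}
For every odd $g\geq 3$ there is a constant $K$ with the following property. Let $G$ be an $n$-vertex graph containing a cycle of length $g$ and a cycle of length at least $n-1$, and let $q=\ev(G)+2$. Then the number of different cycle lengths of $G$ is at most $Kq^3(\log q)^8$ if $g=3$, and at most $Kq^g$ if $g\geq 5$.
\end{theorem}

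For $g\geq 5$ no logarithm is lost, and we obtain the exact order of magnitude.

\begin{theorem}\label{Girth}
Fix an odd $g\geq 5$ and $0<\varepsilon<1/2$. Among the $n$-vertex graphs $G$ containing a cycle of length $g$, a cycle of length $n$ or $n-1$, and cycles of at least $\varepsilon n$ different odd lengths, the minimum of $\ev(G)$ is $\Theta(n^{1/g})$.
\end{theorem}

Let us indicate where the difficulty is in the case $g=3$. The length of a path between two vertices of the triangle which avoids the third one is within $2$ of an even cycle length. A cycle through all three vertices consists of three such paths, which explains the exponent $3$. A cycle which misses the triangle must first be joined to it by two paths. Its length then depends on four parameters, namely its two arcs and the two joining paths. We save one parameter by showing that if many different joining paths are needed, then a typical cycle can also be joined to the triangle in many different ways.

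The paper is arranged as follows. Section~\ref{ConstructionSection} contains the construction and the proof of part (ii) of Theorem~\ref{Main}. In Section~\ref{SymmetricSection} we find large symmetric sets of path lengths in two paths joined by a matching. In Section~\ref{CountingSection} we use them to prove Theorem~\ref{Inequality}, and deduce the remaining results. Section~\ref{RemarksSection} has some remarks and an open question. All graphs are finite and simple, and logarithms are to base $2$. The length of a path or cycle $Q$ is denoted by $e(Q)$, and $P[x,y]$ is the subpath of $P$ between $x$ and $y$.

\section{Graphs with few even cycle lengths}\label{ConstructionSection}
Here we give the upper bounds in Theorems~\ref{Main} and~\ref{Girth}. We replace each edge of a $g$-cycle by a bipartite fan, and let each fan control one digit of the length of an odd cycle.

\begin{proposition}\label{Construction}
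Let $g\geq 3$ be odd and $n\geq g$. There is an $n$-vertex graph $G$ with cycles of all odd lengths between $g$ and $n$, and with $\ev(G)\leq 2g\lceil n^{1/g}\rceil$.
\end{proposition}
\begin{proof}
Let $M=\lfloor (n-g)/2\rfloor$ and $b=\lceil n^{1/g}\rceil$. For $1\leq i\leq g$ put
$$s_i=\min\{b^i-1,M\}-\min\{b^{i-1}-1,M\},$$
and let $A_i$ consist of $s_i$ and the multiples of $b^{i-1}$ in $[0,s_i]$. Consecutive elements of $A_i$ differ by at most $b^{i-1}$, so by induction $A_1+\dots+A_i=\{0,1,\dots,\min\{b^i-1,M\}\}$. In particular $A_1+\dots+A_g=\{0,1,\dots,M\}$. A positive difference of two elements of $A_i$ has the form $jb^{i-1}$ or $s_i-jb^{i-1}$ with $0\leq j<b$, so there are at most $2b$ such differences.

Take vertices $z_1,\dots,z_g$, with indices modulo $g$. For each $i$ form a fan from a path $p_0p_1\dots p_{2s_i}$, where $p_0=z_i$ and the other vertices are new, by adding the edges $p_{2a}z_{i+1}$ for $a\in A_i$. The resulting graph has $g+2M$ vertices. If this number is $n-1$, add an isolated vertex.

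A cycle inside the $i$th fan has length $2(a-a')+2$ for some $a>a'$ in $A_i$. Any other cycle crosses each fan once, and the paths from $z_i$ to $z_{i+1}$ in the $i$th fan have the lengths $2a+1$ with $a\in A_i$. So these cycles have exactly the lengths $g,g+2,\dots,g+2M$, and $\ev(G)\leq 2gb$.
\end{proof}

The case $g=3$ is part (ii) of Theorem~\ref{Main}.

\section{Symmetric sets of path lengths}\label{SymmetricSection}
We will use the following two theorems. A \emph{chord} of a path $P$ is an edge which joins two vertices of $P$ and does not belong to $P$.

\begin{theorem}[Li, Yu, and Zhou {\cite[Theorem 3.1]{LYZ}}; Chen, Hao, and Shan {\cite[Lemma 2.1]{CHS}}]\label{TwoPaths}
There is an absolute constant $\rho>0$ such that the following holds. Let $X$ and $Y$ be disjoint paths, possibly single vertices, let $x$ be an end of $X$, and let $y$ be an end of $Y$. If $F$ is a set of $d\geq 1$ edges between $X$ and $Y$ with distinct ends on $X$, then $X\cup Y\cup F$ contains $x$--$y$ paths of at least $\rho d$ different lengths.
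\end{theorem}

\begin{theorem}[Chen, Hao, and Shan {\cite[Theorem 1.3]{CHS}}]\label{OnePath}
Let $F$ be a set of chords of a path $P$, and suppose that $d$ vertices are incident with these chords. Then $P\cup F$ contains paths of at least $1+10^{-12}d$ different lengths between the ends of $P$.
\end{theorem}

First we need a version of Theorem~\ref{TwoPaths} in which the paths return to $X$.

\begin{lemma}\label{Traverse}
Let $X$, $Y$, and $F$ be as in Theorem~\ref{TwoPaths}. Then $X\cup Y\cup F$ contains paths of $\Omega(d)$ different lengths between the ends of $X$.
\end{lemma}
\begin{proof}
We may assume that $d\geq 2$. Orient $X$, and let $x_0y_0\in F$ be the edge whose end $x_0$ comes last on $X$. Let $X'$ be the part of $X$ strictly before $x_0$. One of the two subpaths of $Y$ from $y_0$ to an end of $Y$, call it $Y'$, meets at least $(d-1)/2$ other edges of $F$. Theorem~\ref{TwoPaths}, applied to $X'$ and $Y'$, gives paths of $\Omega(d)$ lengths from the first vertex of $X$ to $y_0$. Extend each of them by the edge $y_0x_0$ and the rest of $X$.
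\end{proof}

Call a finite nonempty set $\Lambda$ of integers \emph{symmetric with sum $\sigma$} if $\Lambda=\sigma-\Lambda$. Sets with at most two elements are symmetric, and so are sumsets of symmetric sets. The next lemma is a standard greedy argument.

\begin{lemma}\label{Cube}
Let $L$ be a positive integer and $0<\ell\leq 2^L$. If $\Lambda_1,\dots,\Lambda_{2L}$ are finite sets of integers with at least $\ell$ elements each, then $\Lambda_1+\dots+\Lambda_{2L}$ contains a symmetric set of size at least $\ell/2$.
\end{lemma}
\begin{proof}
Starting from $S_0=\{0\}$, we find symmetric sets $S_i\subseteq S_{i-1}+\Lambda_i$. Write $S=S_{i-1}$ and fix $\lambda_0\in\Lambda_i$. If $|S|\geq \ell/2$, let $S_i=S+\lambda_0$. Otherwise $|\Lambda_i|>2|S|$. Since
$$\sum_{\lambda\in\Lambda_i}|(S+\lambda_0)\cap(S+\lambda)|\leq |S|^2,$$
some $\lambda\in\Lambda_i$ contributes less than $|S|/2$ to this sum. We let $S_i=S+\{\lambda_0,\lambda\}$, which has more than $\frac32|S|$ elements. As $(3/2)^{2L}\geq\ell$, we end with $|S_{2L}|\geq \ell/2$.
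\end{proof}

We can now prove the main lemma of this section. The way in which we cut the two paths follows Buci\'c, Gishboliner, and Sudakov~\cite{BGS}.

\begin{lemma}\label{Symmetric}
Let $X$ and $Y$ be disjoint paths, and let $M$ be a matching of $d$ edges between them, where $1\leq d\leq 2^L$ and $L$ is a positive integer. Then the following hold in $X\cup Y\cup M$.
\begin{enumerate}[(i)]
\item The lengths of the paths between the ends of $X$ include a symmetric set of size $\Omega(d/L^2)$.
\item For each end $s$ of $X$ there is an end $y$ of $Y$ such that the lengths of the $s$--$y$ paths include a symmetric set of size $\Omega(d/L^2)$.
\end{enumerate}
\end{lemma}
\begin{proof}
For (i), let $p=16L$. If $d<p$, then the set $\{e(X)\}$ will do. Otherwise cut each of $X$ and $Y$ into $p$ subpaths, each meeting at most $2d/p$ edges of $M$. Call a pair of these subpaths \emph{heavy} if at least $d/(2p^2)$ edges of $M$ join them. At least $d/2$ edges of $M$ belong to heavy pairs. Take a maximal collection of heavy pairs $(X_i,Y_i)$, $1\leq i\leq j$, no two of which share a subpath. By maximality, every edge belonging to a heavy pair meets one of these $2j$ subpaths. So $2j\cdot 2d/p\geq d/2$, that is, $j\geq 2L$.

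By Lemma~\ref{Traverse}, the set $\Lambda_i$ of lengths of paths between the ends of $X_i$ which use only vertices of $X_i\cup Y_i$ has size $\Omega(d/L^2)$. The subpaths $X_1,\dots,X_{2L}$ of $X$ can be replaced by such paths independently. Hence a translate of $\Lambda_1+\dots+\Lambda_{2L}$ consists of lengths of paths between the ends of $X$, and Lemma~\ref{Cube} gives (i).

For (ii), we may assume that $d\geq 2$. Let $x_0y_0\in M$ be the edge with $x_0\in X$ furthest from $s$. Some component $Y'$ of $Y-y_0$ meets at least $(d-1)/2$ edges of $M$. Apply (i) to $X[s,x_0]$ and $Y'$. Extend each of the resulting paths by the edge $x_0y_0$, and then along $Y$, away from $Y'$, to an end of $Y$.
\end{proof}

\section{Counting the cycle lengths}\label{CountingSection}
In this section we prove Theorem~\ref{Inequality}. Let $G$ be as in that theorem, let $D$ be a cycle of length $g$ in $G$, and let $H$ be a cycle missing at most one vertex of $G$. From now on implicit constants may depend on $g$.

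A \emph{$D$-path} is a path which joins two distinct vertices of $D$ and has no other vertex in $D$. Let $\cN$ be the set of lengths of $D$-paths, and let $N=|\cN|$. Since $D$ is odd, a $D$-path of length at least $2$ forms an even cycle with one of the two arcs of $D$ between its ends. This arc has length less than $g$, so
\begin{equation}\label{Nq}
N\leq (g-1)\ev(G)+1\leq gq.
\end{equation}

At least two vertices of $D$ lie on $H$, and they cut $H$ into at most $g$ $D$-paths, which we call \emph{arms}. A \emph{line} is either the path formed by the inner vertices of an arm, or the single vertex outside $D\cup H$ if there is one. Thus there are at most $g+1$ lines, and they partition $V(G)\setminus V(D)$. A \emph{branch vertex} is a vertex outside $D$ which is incident with an edge not in $H$. Notice that if an inner vertex of an arm lies on a cycle $C$, while one of its neighbours on the arm does not, then it is incident with an edge of $C$ which is not in $H$. In particular it is a branch vertex. Let $m$ be the number of branch vertices, and let $L=\lceil\log(m+2)\rceil$.

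\begin{lemma}\label{Branch}
We have $m=O(N)$.
\end{lemma}
\begin{proof}
It suffices to count the branch vertices on one arm $P$. Choose at each of them an edge not in $H$, and classify the vertices by the line, or the vertex of $D$, at the other end of this edge. There are $O(1)$ classes. For the line inside $P$, Theorem~\ref{OnePath} shows that the class has size $O(N)$. For any other line $Y$, the same follows from Lemma~\ref{Traverse} with $X=P$. For a vertex $z_0$ of $D$, let $s\neq z_0$ be an end of $P$. The $D$-paths $P[s,z]+zz_0$, with $z$ in the class, have different lengths, so this class has size at most $N$.
\end{proof}

The cycles which meet $D$ are easy to deal with.

\begin{lemma}\label{Meeting}
The cycles of $G$ which meet $D$ have $O(N^g)$ different lengths.
\end{lemma}
\begin{proof}
A cycle with at least two vertices in $D$ is a union of at most $g$ $D$-paths, so such cycles have at most $(N+1)^g$ lengths. Suppose that $C$ meets $D$ in a single vertex $z_0$. At least two vertices of $C$ lie outside $D$, so $C$ contains an inner vertex of some arm $P$. Let $s\neq z_0$ be an end of $P$, and let $x$ be the first vertex of $C$ on $P$, starting from $s$. Then $x$ is a branch vertex. The path $P[s,x]$ forms a $D$-path with each of the two arcs of $C$ between $x$ and $z_0$. Hence $e(C)=\alpha+\beta-2e(P[s,x])$ for some $\alpha,\beta\in\cN$. This leaves at most $2mN^2=O(N^3)$ possibilities.
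\end{proof}

Most of our effort goes into the remaining cycles.

\begin{proposition}\label{Missing}
Let $P$ be an arm. The cycles of $G$ which are disjoint from $D$ and have at least two vertices on $P$ have $O(N^3L^8)$ different lengths.
\end{proposition}

Let $\cF$ be a family of such cycles, containing one of each length which occurs. Let $s$ and $t$ be the ends of $P$, and order the vertices of $P$ from $s$ to $t$.

\subsection{Rows and columns}
A \emph{left leg} of $C\in\cF$ is a path from $s$ to a vertex of $C$, called its \emph{foot}, which has no inner vertex in $C\cup D$. \emph{Right legs} are defined in the same way, with $t$ in place of $s$. Suppose that $Q_1$ and $Q_1'$ are left legs with the same foot, and that $Q$ is a right leg disjoint from both. The two feet divide $C$ into arcs $A$ and $A'$. The lengths $\alpha$ of $Q_1\cup A\cup Q$ and $\beta$ of $Q_1'\cup A'\cup Q$ belong to $\cN$, and
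\begin{equation}\label{Identity}
e(C)=\alpha+\beta-\big(e(Q_1)+e(Q_1')\big)-2e(Q).
\end{equation}

For $C\in\cF$, let $x$ and $y$ be the first and last vertices of $C$ on $P$. Choose edges $xx'$ and $yy'$ of $C$ which are not in $H$. Suppose first that these two edges have a common vertex, and let $\gamma=e(P[s,x])+e(P[y,t])$. Then $P[s,x]$ and $P[y,t]$ can be joined into a $D$-path by one or two edges of $C$, so $\gamma+1$ or $\gamma+2$ lies in $\cN$. By~\eqref{Identity}, $e(C)=\alpha+\beta-2\gamma$ for some $\alpha,\beta\in\cN$. So there are at most $2N^3$ such cycles, and we remove them from $\cF$. Now $x,x',y,y'$ are always distinct, and each of $x'$ and $y'$ lies either on $P$ strictly between $x$ and $y$, or on a line outside $P$.

List the pairs $(x,x')$ arising from the cycles of $\cF$ in increasing order of $x$. Among pairs with the same $x$, put those with $x'\notin P$ first, and the others in increasing order of $x'$. Go through the list, and keep a pair unless it has the same first entry, or the same second entry, as a pair kept earlier. The kept pairs are called \emph{rows}. Different rows have different first entries and different second entries, and all entries are branch vertices.

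We give each $C\in\cF$ a row $(u,a)$ and a \emph{standard left leg}. If some row with first entry $x$ occurs no later than $(x,x')$ in the list, we take this row and the leg $P[s,x]$. Otherwise there is a row $(u,x')$ with $u<x$, and we take this row and the leg $P[s,u]+ux'$. In both cases $u\leq x$, and either $a\notin P$ or $u<a<y$.

Interchanging the roles of $s$ and $t$, we define \emph{columns} from the pairs $(y,y')$, and give each $C\in\cF$ a column $(v,b)$ and a \emph{standard right leg}. The following properties are immediate.
\begin{enumerate}[(P1)]
\item We have $u\leq x<y\leq v$. If $a\in P$ then $u<a<v$, and if $b\in P$ then $u<b<v$.
\item The standard left leg consists of $P[s,u]$ and its foot, which is $x$ or $x'$. The standard right leg consists of $P[v,t]$ and its foot, which is $y$ or $y'$. These two legs are disjoint.
\item Each row gives rise to at most two standard left legs, and each column to at most two standard right legs.
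\end{enumerate}

\subsection{Bundles}
A \emph{bundle} for $C\in\cF$ is a set of left legs of $C$ which have a common foot, are disjoint from the standard right leg of $C$, and have distinct lengths forming a symmetric set. The \emph{sum} of the bundle is the sum of this symmetric set. The next lemma shows why bundles are useful. Its proof is the double counting behind Ruzsa's triangle inequality (see \cite[Chapter 2]{TV}).

\begin{lemma}\label{Counting}
Let $\cG\subseteq\cF$ use at most $c$ columns. Let $\Delta$ be a finite set of labels, with an integer $\sigma(\delta)$ for each $\delta\in\Delta$. Suppose that every $C\in\cG$ has a collection of bundles of total size at least $h>0$, carrying distinct labels from $\Delta$, such that a bundle labelled $\delta$ has sum $\sigma(\delta)$. Then $|\cG|\leq 2cN^2|\Delta|/h$.
\end{lemma}
\begin{proof}
Let $C\in\cG$ have standard right leg $Q$. For each of its bundles, with label $\delta$ say, fix the names $A$ and $A'$ of the two arcs of $C$ between the feet. Pair each leg $Q_1$ of the bundle with the leg $Q_1'$ of length $\sigma(\delta)-e(Q_1)$, and record the quadruple $(\alpha,\beta,\delta,Q)$, where $\alpha$ and $\beta$ are as in~\eqref{Identity}. Different legs of one bundle give different values of $\alpha$, so $C$ gives at least $h$ different quadruples. By~\eqref{Identity} each quadruple determines $e(C)$, and therefore $C$. By (P3) there are at most $N^2\cdot|\Delta|\cdot 2c$ quadruples.
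\end{proof}

The standard left leg by itself is a bundle of size $1$. Using it as its own label, we see that a family $\cG\subseteq\cF$ with at most $r$ rows and $c$ columns satisfies
\begin{equation}\label{Trivial}
|\cG|\leq 4rcN^2.
\end{equation}
We improve on this when many rows have their second entries on a path which the standard legs do not run along.

\begin{lemma}\label{Local}
Let $\cG\subseteq\cF$ use at most $c$ columns, and let $Y$ be a subpath of a line, containing $m_Y$ branch vertices. Consider $2d$ of the rows used by $\cG$, where $d\geq 1$, all with their second entries on $Y$. Suppose that whenever a cycle of $\cG$ has one of these rows $(u,a)$ and has column $(v,b)$, the path $Y$ is disjoint from $P[s,u]$ and $P[v,t]$. Then the last $d$ of these rows, in the order of their first entries, are used by $O(cN^2m_YL^3/d)$ cycles of $\cG$.
\end{lemma}
\begin{proof}
Notice that $2d\leq m_Y\leq m$. By~\eqref{Trivial} we may assume that $d\geq 10$. Let $u^*$ be the first entry of the $d$th of the rows, and let $X=P[s,u^*]$. The first $d$ rows form a matching $M$ between the disjoint paths $X$ and $Y$. Let $a_1,\dots,a_d$ be its ends on $Y$, in their order along $Y$.

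A \emph{segment} is a set $S=\{a_j:(p-1)2^i<j\leq p2^i\}$, where $i\geq 0$, $p\geq 1$, and $p2^i\leq d$. Any $j\geq 1$ consecutive members of $a_1,\dots,a_d$ include a segment of size greater than $j/4$. Let $Y_S$ be the shortest subpath of $Y$ containing $S$. Apply Lemma~\ref{Symmetric} to $X$, $Y_S$, and the edges of $M$ ending in $S$. We obtain a family $\cA_S$ of paths from $s$ to $u^*$, and a family $\cB_S$ of paths from $s$ to one end $y_S$ of $Y_S$. Each family has size $\Omega(|S|/L^2)$, and its paths have distinct lengths forming a symmetric set. We fix these families once and for all. We also fix the direction along $Y$ which leads from $y_S$ out of $Y_S$, choosing it arbitrarily if $|S|=1$.

Let $C\in\cG$ have one of the last $d$ rows, and let $f'$ be the foot of its standard right leg. We have $u^*<u\leq x$, so $X$ is disjoint from $C$. By (P2) and our assumption, the standard right leg avoids $X$, and meets $Y$ at most in $f'$. Call the components of $Y-V(C)$ \emph{gaps}. We will find bundles for $C$ of total size $\Omega(d/L^2)$.

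Suppose first that some gap contains at least $d/10$ of the vertices $a_j$. Then it contains $Y_S$ for a segment $S$ with $|S|>d/40$. Extend each path of $\cA_S$ by the part of the standard left leg of $C$ which comes after $u^*$. This part avoids $Y_S$, since $Y$ avoids $P[s,u]$ and $Y_S$ avoids $C$. So we get a bundle of size $\Omega(d/L^2)$. We label it by $S$ together with the standard left leg. The label determines the sum of the bundle. There are $O(1)$ segments of size greater than $d/40$, and so there are $O(d)$ labels of this kind.

Suppose now that every gap contains fewer than $d/10$ of the vertices $a_j$. Discard the gaps which contain an end of $Y$ or a neighbour of $f'$ on $Y$, together with the vertices $a_j$ in them. There are at most four such gaps. Discard also $f'$, if it is one of the $a_j$. At least $d/2$ of the vertices $a_j$ remain, and we use them as follows.

If a remaining $a_j$ lies on $C$, then following $X$ and the edge of $M$ at $a_j$ gives a left leg. It forms a bundle of size $1$, which we label by $a_j$.

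If a remaining gap contains $k\geq 1$ of the vertices $a_j$, choose a segment $S$ in it with $|S|>k/4$. Extend the paths of $\cB_S$ from $y_S$ along $Y$, in the fixed direction, until they reach a vertex $f$ of $C$. Since the gap was not discarded, $f$ exists and $f\neq f'$. We get a bundle of size $\Omega(k/L^2)$, and we label it by $(S,f)$. Again the label determines the sum. The vertex $f$ is a branch vertex on $Y$, and fewer than $3|S|$ of the vertices $a_j$ lie between $S$ and $f$. So $f$ and $|S|$ leave only $O(1)$ possibilities for $S$, and altogether there are $O(m_YL)$ labels of this kind.

In both cases the bundles of $C$ have distinct labels and total size $\Omega(d/L^2)$. The number of possible labels is $O(m_YL)$, so the result follows from Lemma~\ref{Counting}.
\end{proof}

\subsection{Blocks}
Number the branch vertices on $P$ as $0,1,2,\dots$, in order. For $1\leq j\leq L$, a \emph{dyadic interval of level $j$} is the set of those numbered in $[i2^j,(i+1)2^j)$, for some integer $i$. Its two \emph{halves} are obtained by bisecting this range of numbers. Any two branch vertices on $P$ lie in different halves of exactly one dyadic interval.

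Let $C\in\cF$ have row $(u,a)$ and column $(v,b)$. If $a\notin P$, then the \emph{left block} of $C$ and the \emph{left type} of $C$ are both defined to be the line containing $a$. If $a\in P$, then the left block of $C$ is the dyadic interval which has $a$ in its first half and $v$ in its second half, and the left type of $C$ is the level of this interval. The \emph{right block} and \emph{right type} are defined symmetrically, using $b$ and $u$. We write $m_B$ for the number of branch vertices in a block $B$.

\begin{lemma}\label{Block}
Let $\cG\subseteq\cF$ be a nonempty family of cycles with the same left block $B$. Suppose that $\cG$ uses exactly $r$ rows and at most $r$ columns. Then there is a set of $\Omega(r/L)$ of these rows which are used by only $O(N^2m_BL^4)$ cycles of $\cG$.
\end{lemma}
\begin{proof}
The second entries of the rows are distinct branch vertices in $B$, so $r\leq m_B$. Let $d=\lfloor r/(12L)\rfloor$. If $d=0$, take all the rows and apply~\eqref{Trivial}. So we may assume that $d\geq 1$, and hence that $d\geq r/(24L)$.

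If $B$ is a line outside $P$, apply Lemma~\ref{Local} to $Y=B$ and any $2d$ of the rows. We get $d$ rows which are used by $O(rN^2m_BL^3/d)=O(N^2m_BL^4)$ cycles, as required.

Now let $B$ be a dyadic interval. We say that a row $(u,a)$ \emph{covers} the edges of $P[u,a]$. Suppose that some edge of $P$ is covered by $2d$ of our rows, and let $Y$ be the shortest subpath of $P$ containing their second entries. Then $Y$ comes after the first entries of these rows. The ends of $Y$ are in the first half of $B$, so $m_Y\leq m_B$, and $Y$ comes before the vertex $v$ of every cycle in $\cG$. Thus Lemma~\ref{Local} applies and gives the same bound as before.

Finally, suppose that every edge of $P$ is covered by fewer than $2d$ of our rows. Order the rows by their first entries, and split the first $6Ld\leq r/2$ of them into $2L$ consecutive groups of size $3d$. Let $R$ be the set of the other rows, and let $u^*$ be the earliest first entry of a row in $R$. Let $P_i$ be the subpath of $P$ which starts at the earliest first entry in the $i$th group, and stops just before the first entry of the row following this group. The paths $P_1,\dots,P_{2L}$ are disjoint and come before $u^*$.

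A row of the $i$th group is either a chord of $P_i$, or covers the edge by which $P$ leaves $P_i$. So $P_i$ has more than $d$ chords with distinct first ends. By Theorem~\ref{OnePath}, there are paths of $\Omega(d)$ lengths between the ends of $P_i$ which use only vertices of $P_i$. By Lemma~\ref{Cube}, there is a family of $\Omega(d)$ paths from $s$ to $u^*$, using only vertices of $P[s,u^*]$, whose lengths are distinct and form a symmetric set. If $C\in\cG$ has its row in $R$, then its standard left leg begins with $P[s,u^*]$. Replacing this part by each path of the family in turn gives a bundle of size $\Omega(d)$, which we label by the standard left leg. There are at most $2r$ labels. By Lemma~\ref{Counting}, the number of such cycles is $O(r^2N^2/d)=O(N^2m_BL)$. Since $|R|\geq r/2$, the set $R$ is as required.
\end{proof}

Everything above is symmetric in $s$ and $t$. So Lemma~\ref{Block} also holds for right blocks, with rows and columns interchanged. We can now combine the two versions.

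\begin{proof}[Proof of Proposition~\ref{Missing}]
There are $O(L^2)$ choices for a left type and a right type. Fix one choice, and let $\cG$ be the family of cycles in $\cF$ with these types. It is enough to prove that $|\cG|=O(N^2mL^6)$, because $m=O(N)$ by Lemma~\ref{Branch}.

Within $\cG$, the left block of a cycle is determined by its row, and it is also determined by its column. Indeed, either there is only one left block, or the left block is the dyadic interval of a known level containing both $a$ and $v$. Different left blocks are disjoint, so their numbers $m_B$ add up to at most $m$. The same is true of the right blocks.

We delete the cycles of $\cG$ in rounds. Suppose that the remaining cycles use at least as many rows as columns. The left blocks partition both the rows in use and the columns in use. So there is a left block $B$ whose remaining cycles form a nonempty family using at least as many rows as columns. Apply Lemma~\ref{Block} to this family, and delete all cycles using the rows which it provides. If instead the remaining cycles use more columns than rows, do the same with a right block.

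A round in which the block $B$ is chosen deletes $O(N^2m_BL^4)$ cycles. If $B$ is a left block, then this round multiplies the number of rows in use in $B$ by at most $1-\Omega(1/L)$. That number is initially at most $2^L$ and never increases, so $B$ is chosen in $O(L^2)$ rounds. The same argument, with columns, applies to right blocks. Summing over all blocks gives $|\cG|=O(N^2mL^6)$.
\end{proof}

It remains to put the pieces together.

\begin{proof}[Proof of Theorem~\ref{Inequality}]
A cycle of $G$ either meets $D$, or is disjoint from $D$ and has two vertices on some arm, or has at most one vertex on each line and no other vertices. In the last case its length is at most $g+1$. By Lemma~\ref{Meeting} and Proposition~\ref{Missing}, the number of cycle lengths of $G$ is therefore $O(N^g+N^3L^8)$. By~\eqref{Nq} and Lemma~\ref{Branch}, we have $N=O(q)$ and $L=O(\log q)$. This gives $O(q^3(\log q)^8)$ for $g=3$, and $O(q^g)$ for $g\geq 5$.
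\end{proof}

\begin{proof}[Proof of part (i) of Theorem~\ref{Main}]
Since $q\leq n$, Theorem~\ref{Inequality} gives $\varepsilon n\leq Kq^3(\log n)^8$. Hence $\ev(G)\geq(\varepsilon n/K)^{1/3}(\log n)^{-8/3}-2$, which proves the statement for large $n$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{Girth}]
By Theorem~\ref{Inequality}, every graph in question has $\varepsilon n\leq Kq^g$, and so $\ev(G)=\Omega(n^{1/g})$. For large $n$, the graph from Proposition~\ref{Construction} satisfies all the assumptions and has $\ev(G)=O(n^{1/g})$.
\end{proof}

\section{Concluding remarks}\label{RemarksSection}
Neither of the two cycles in the hypothesis of Theorem~\ref{Inequality} can be dispensed with. To see that a short odd cycle is needed, take a long odd cycle and add $k$ chords spanning disjoint arcs of lengths $2^i+1$, for $1\leq i\leq k$. This Hamiltonian graph has $2^k$ odd cycle lengths and only $k$ even ones.

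The long cycle cannot even be replaced by $2$-connectivity. Join two vertices of a triangle by $k$ internally disjoint paths of length $k+2$. On the $i$th of them choose two inner vertices at distance $i$, and join these by a new path of length $i+1$. The graph has cycles of lengths $3,5,\dots,2k+1$. The length of any other cycle is a sum of two numbers from $\{1,2,k+2,k+3\}$, so the number of even lengths is bounded.

For $g=3$, a factor of $(\log n)^{8/3}$ still separates the two parts of Theorem~\ref{Main}. It comes entirely from the cycles which miss the triangle, whereas in the construction every odd cycle passes through all three of its vertices. We expect that this factor can be removed.

\begin{conjecture}
Every $n$-vertex graph $G$ with a triangle and a cycle of length at least $n-1$ has $O\big((\ev(G)+1)^3\big)$ different cycle lengths.
\end{conjecture}

\end{document}
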